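\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\law}{\stackrel{\mathcal{L}}{\Longrightarrow}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the CLT for the third integrated moment\\
of Brownian local time increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Brownian local time $L^x_t$ at a fixed time $t$, Rosen proved that
\begin{multline*}
\frac{\int (L^{x+h}_t-L^x_t)^3\,dx-12h\int (L^{x+h}_t-L^x_t)L^x_t\,dx-24h^2t}{h^2}\\
\law \sqrt{192}\left(\int (L^x_t)^3\,dx\right)^{1/2}\eta
\end{multline*}
as $h\downarrow 0$, with $\eta$ an independent standard normal variable.
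We give a short proof which uses only Tanaka's formula and elementary It\^o
calculus. A single orthogonality lemma takes the place of the estimates in
the earlier proofs. The argument is the same for every integer power
$q\ge 2$.
\end{abstract}

\section{Introduction}\label{sec-intro}

Throughout, $B$ is a standard Brownian motion started at $0$, $\{\F_s\}$ is
its augmented filtration, and $L^x_s$ is its jointly continuous local time.
For $h>0$ we write
\begin{equation}
\Delta^hL^x_t=L^{x+h}_t-L^x_t,\qquad \alpha_{q,t}=\int (L^x_t)^q\,dx .
\end{equation}
Integrals whose range is not shown are over the real line, and $\eta$ is a
standard normal variable independent of $B$.

Chen, Li, Marcus and Rosen \cite{CLMR} found a central limit theorem for
$\int(\Delta^hL^x_t)^2\,dx$. Our subject is its counterpart for the cube,
which is the main theorem of Rosen \cite{R3}.

\begin{theorem}\label{theo-3}
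Let $t>0$. As $h\downarrow0$,
\begin{equation}\label{1.h}
\frac{\int(\Delta^hL^x_t)^3\,dx-12h\int(\Delta^hL^x_t)L^x_t\,dx-24h^2t}{h^2}
\law\sqrt{192\,\alpha_{3,t}}\;\eta .
\end{equation}
Equivalently, as $t\to\infty$,
\begin{equation}\label{1.t}
\frac{\int(\Delta^1L^x_t)^3\,dx-12\int(\Delta^1L^x_t)L^x_t\,dx-24t}{t}
\law\sqrt{192\,\alpha_{3,1}}\;\eta .
\end{equation}
\end{theorem}

By Brownian scaling, the processes $x\mapsto L^x_{1/h^2}$ and
$x\mapsto h^{-1}L^{hx}_1$ have the same law. Hence the left side of
\eqref{1.t} at time $h^{-2}$ is distributed as the left side of \eqref{1.h}
at time $1$, and only \eqref{1.h} needs proof. (The term $24t$ in
\eqref{1.t} is misprinted as $24t^2$ in the preprint version of \cite{R3}.)

We know of four earlier proofs. Rosen \cite{R3} computes all moments at an
exponential time and then inverts a Laplace transform. Hu and Nualart
\cite{HN3} start from the Clark--Ocone formula, and use backward It\^o
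integrals, the derivative of self-intersection local time and the
Barlow--Yor inequalities. Campese \cite{C} works in the space variable. He
relies on Perkins' theorem \cite{P} that $x\mapsto L^x_t$ is a
semimartingale, and on a series of estimates for iterated integrals.
Campese, Lengert and Podolskij \cite{CLP} combine Perkins' theorem with a
blocking argument and Jacod's stable limit theorem, and so treat general
functions of the increments. None of these tools is needed here, nor is any
bound on the modulus of continuity of local time.

The centering terms in \eqref{1.h} involve the second power, so it is
economical to treat all powers together. Define the Hermite polynomials
$H_q(z,a)$ by
\begin{equation}\label{1.H}
e^{\theta z-\theta^2a/2}=\sum_{q=0}^\infty\frac{\theta^q}{q!}H_q(z,a),
\end{equation}
and set
\begin{equation}
Z_{q,h}(t)=\frac{1}{h^{(q+1)/2}}\int
H_q\left(\Delta^hL^x_t,\;4\int_x^{x+h}L^y_t\,dy\right)dx .
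\end{equation}
We prove the following statement, which is the theorem of Campese \cite{C}
in the form of stable convergence.

\begin{theorem}\label{theo-q}
Let $t>0$, let $q\ge2$ be an integer and put $c_q^2=2^{2q+1}q!/(q+1)$. For
every bounded random variable $Y$ and every real $\lambda$,
\begin{equation}\label{1.q}
\lim_{h\downarrow0}E\left(Ye^{i\lambda Z_{q,h}(t)}\right)
=E\left(Ye^{-\lambda^2c_q^2\alpha_{q,t}/2}\right).
\end{equation}
In particular, $Z_{q,h}(t)\law c_q\sqrt{\alpha_{q,t}}\;\eta$.
\end{theorem}

We will see that the left side of \eqref{1.h} is exactly
$Z_{3,h}(t)+6\sqrt h\,Z_{2,h}(t)$. The case $q=2$ is the theorem of
\cite{CLMR}, and the case $q=4$ is the version of Rosen's conjecture on the
fourth moment that was settled in \cite{C}.

The idea of the proof is as follows. By Tanaka's formula,
$\Delta^hL^x_s/(2\sqrt h)$ is within $\sqrt h$ of a martingale in $s$ which
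moves only while $B$ is in $(x,x+h]$. Hermite polynomials of this martingale
and its bracket are again martingales, so $Z_{q,h}$ is nearly a martingale.
We find its bracket by induction on $q$, with one integration by parts at
each step. The error terms are weighted integrals in $x$ of martingales that
are orthogonal at distances greater than $2h$, and this alone makes them
tend to zero.

Several ingredients come from earlier work. The centering by Hermite
polynomials, and the observation that it vanishes for $q=3$, are due to
Campese \cite{C}. The use of Tanaka's martingales in limit theorems for
increments of local time goes back to Yor \cite{Y}. The reduction to two
brackets of a martingale in time is the scheme of \cite{HN2,HN3,R2}. What
appears to be new is to take Hermite polynomials of Tanaka's martingales,
rather than of Perkins' martingale in space, and to obtain the brackets from
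Lemmas \ref{lem-av} and \ref{lem-N}.

Section \ref{sec-est} introduces the martingales and states two elementary
lemmas, whose proofs are in Section \ref{sec-lemmas}. In Section
\ref{sec-proof} both theorems are deduced from Lemma \ref{lem-br}, which
gives the limits of the brackets and is established in Section
\ref{sec-br}. Beyond this we use only the standard facts of stochastic
calculus found in \cite[Chapters IV and VI]{RY}.

\section{Estimates for the martingales in Tanaka's formula}\label{sec-est}

Fix $t>0$ and $K>0$, and let $0<h\le1$. The process $\sup_xL^x_s$ is
continuous and adapted, so
\begin{equation}
\tau=t\wedge\inf\Big\{s\ge0:\ |B_s|\ge K\ \text{ or }\ \sup_xL^x_s\ge K\Big\}
\end{equation}
is a stopping time, and $P(\tau<t)\to0$ as $K\to\infty$. Time will run over
$[0,t]$. The letter $C$ denotes constants that do not depend on $h$ or on
the space and time variables.

Suppressing $h$ in the notation, we set
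\begin{equation}\label{2.M}
M^x_s=\frac1{\sqrt h}\int_0^{s\wedge\tau}1_{(x,x+h]}(B_r)\,dB_r,\qquad
A^x_s=\br{M^x}_s=\frac1h\int_x^{x+h}L^y_{s\wedge\tau}\,dy\le K .
\end{equation}
The expression for the bracket is the occupation times formula. Tanaka's
formula states that
$(B_s-x)^+=(-x)^++\int_0^s1_{\{B_r>x\}}\,dB_r+\frac12L^x_s$. Subtracting the
same formula at $x+h$ gives
\begin{equation}\label{2.T}
\frac{\Delta^hL^x_{s\wedge\tau}}{2\sqrt h}=M^x_s-\sqrt h\,g^x_s,
\qquad\text{where}\quad
g^x_s=\frac1h\int_0^{B_{s\wedge\tau}}1_{(x,x+h]}(y)\,dy .
\end{equation}
Clearly $|g^x_s|\le1$. We use the version of $M^x_s$ given by \eqref{2.T},
which is continuous in $(x,s)$.

Put $X^x_{q,s}=H_q(M^x_s,A^x_s)$, so that $X^x_0=1$. By \eqref{1.H},
$\partial_zH_q=qH_{q-1}$ and $\partial_aH_q+\frac12\partial_z^2H_q=0$.
It\^o's formula therefore gives
\begin{equation}\label{2.X}
X^x_{q,s}=q\int_0^sX^x_{q-1,r}\,dM^x_r,\qquad q\ge1 .
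\end{equation}
Since $A^x\le K$, the Burkholder--Davis--Gundy inequality shows that for all
$q\ge 0$ and $p\ge1$,
\begin{equation}\label{2.mom}
E\sup_{s\le t}|X^x_{q,s}|^p\le C .
\end{equation}
Note that $M^x$, $A^x$, $g^x$ and $X^x_q$, $q\ge1$, all vanish when $x$ is
outside the bounded interval $J=[-K-1,K]$.

Let $R=\{R^x_s\}$ be a family of continuous martingales, depending on $h$
and jointly measurable in $(x,s,\omega)$. We call $R$ \emph{narrow} if
\begin{equation}\label{2.narrow}
R^x_s=\int_0^sU^x_r\,dB_r,\qquad
U^x_r=0\ \text{ unless }B_r\in[x,x+2h],\qquad
E\br{R^x}_t\le C .
\end{equation}
Narrow families form a vector space. By \eqref{2.M}--\eqref{2.mom}, $X_q$ is
narrow for every $q\ge1$.

\begin{lemma}\label{lem-av}
Let $R$ be narrow, and let $\phi_h$ be random functions on $J$ which converge
in $L^2(\Omega\times J)$ as $h\downarrow0$. Then for each $s\le t$,
\begin{equation}
\int_J\phi_h(x)R^x_s\,dx\longrightarrow0\qquad\text{in }L^1(\Omega).
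\end{equation}
\end{lemma}

The point of this lemma is that $\phi_h$ may depend on the whole Brownian
path. The next lemma is a version of the martingale limit theorem of
Rootz\'en \cite{Ro}.

\begin{lemma}\label{lem-clt}
Let $N^h$ be continuous $\{\F_s\}$-martingales with $N^h_0=0$, and let $V$
be a bounded random variable. Suppose that, in probability as
$h\downarrow0$,
\begin{equation}
\br{N^h}_t\to V\qquad\text{and}\qquad\br{N^h,B}_s\to0\quad\text{for each }s\le t .
\end{equation}
Then $E(Ye^{i\lambda N^h_t})\to E(Ye^{-\lambda^2V/2})$ for every bounded
random variable $Y$ and every real $\lambda$.
\end{lemma}

\section{Proof of Theorems \ref{theo-3} and \ref{theo-q}}\label{sec-proof}

Both theorems rest on the following lemma.

\begin{lemma}\label{lem-br}
For $q\ge2$, the process
\begin{equation}
N^h_s=\frac1{\sqrt h}\int_JX^x_{q,s}\,dx
\end{equation}
is a continuous martingale. As $h\downarrow0$ we have, in $L^1(\Omega)$,
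\begin{equation}\label{3.br}
\br{N^h}_t\to\frac{2\,q!}{q+1}\,\alpha_{q,\tau}\qquad\text{and}\qquad
\br{N^h,B}_s\to0\quad\text{for each }s\le t .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{theo-q} }
From \eqref{1.H} we read off that
\[
H_q(bz,b^2a)=b^qH_q(z,a),\qquad
H_q(z+w,a)=\sum_{k=0}^q\binom qkw^kH_{q-k}(z,a).
\]
Taking $b=2\sqrt h$ and using \eqref{2.T}, we obtain
\begin{align}
2^{-q}Z_{q,h}(\tau)
&=\frac1{\sqrt h}\int_JH_q\big(M^x_t-\sqrt h\,g^x_t,\,A^x_t\big)\,dx\nonumber\\
&=N^h_t+\sum_{k=1}^q\binom qk h^{(k-1)/2}\int_J(-g^x_t)^kX^x_{q-k,t}\,dx .
\label{3.exp}
\end{align}
The terms with $k\ge2$ are $O(\sqrt h)$ in $L^1$, by \eqref{2.mom}. The term
with $k=1$ tends to zero in $L^1$ by Lemma \ref{lem-av}. Indeed, $X_{q-1}$
is narrow because $q\ge2$, and $g^x_t$ converges boundedly to
$1_{\{0<x<B_\tau\}}-1_{\{B_\tau<x<0\}}$ for $x\ne0,B_\tau$.

Thus $Z_{q,h}(\tau)-2^qN^h_t\to0$ in $L^1$. Since
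$\alpha_{q,\tau}\le K^{q-1}t$ and $4^q\cdot2\,q!/(q+1)=c_q^2$, Lemmas
\ref{lem-br} and \ref{lem-clt} give \eqref{1.q} with $\tau$ in place of $t$.
Replacing $\tau$ by $t$ changes each of the two expectations by at most
$2\|Y\|_\infty P(\tau<t)$, uniformly in $h$. Letting $K\to\infty$ proves
\eqref{1.q}. For $Y=1$ its right side is the characteristic function of
$c_q\sqrt{\alpha_{q,t}}\,\eta$.\qed

\noindent{\bf Proof of Theorem \ref{theo-3} }
The function $f(x)=\int_x^{x+h}L^y_t\,dy$ has compact support and continuous
derivative $f'(x)=\Delta^hL^x_t$. Hence $\int ff'\,dx=0$. Also
$\int f\,dx=ht$. Since $H_2(z,a)=z^2-a$ and $H_3(z,a)=z^3-3az$, it follows
that
\begin{equation}
Z_{2,h}(t)=\frac{\int(\Delta^hL^x_t)^2\,dx-4ht}{h^{3/2}},\qquad
Z_{3,h}(t)=\frac{\int(\Delta^hL^x_t)^3\,dx}{h^2}.
\end{equation}
Expanding the square in $\int(L^x_t+\Delta^hL^x_t)^2\,dx=\int(L^x_t)^2\,dx$
gives
\begin{equation}
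-2\int(\Delta^hL^x_t)L^x_t\,dx=\int(\Delta^hL^x_t)^2\,dx .
\end{equation}
The left side of \eqref{1.h} therefore equals
$Z_{3,h}(t)+6\sqrt h\,Z_{2,h}(t)$. By Theorem \ref{theo-q} the second term
tends to zero in probability, and the first converges in law to
$c_3\sqrt{\alpha_{3,t}}\,\eta$, where $c_3^2=2^7\cdot3!/4=192$.\qed

\section{Proof of Lemma \ref{lem-br}}\label{sec-br}

Fix $u\in[0,1]$ and let
\begin{equation}\label{4.G}
\Gamma^x_s=\br{M^x,M^{x+uh}}_s=\frac1h\int_{x+uh}^{x+h}L^y_{s\wedge\tau}\,dy .
\end{equation}
This process increases in $s$ and lies between $0$ and $K$. By the
continuity of local time, $\Gamma^x_s\to(1-u)L^x_{s\wedge\tau}$ as
$h\downarrow0$. We drop $x$ and $s$ when no confusion can arise, and write
$\wt M$ and $\wt X_q$ for $M^{x+uh}$ and $X_q^{x+uh}$. Integrals against
$d\Gamma$, $dM$, $d\wt M$ and $dR$ are taken in time, over $[0,s]$.

Let $\N$ be the vector space of all families
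$R_0+\Gamma R_1+\dots+\Gamma^nR_n$, where $n$ does not depend on $h$ and
$R_0,\dots,R_n$ are narrow.

\begin{lemma}\label{lem-N}\leavevmode
\begin{enumerate}
\item[(i)] If $F\in\N$, then $\int_JF^x_s\,dx\to0$ in $L^1(\Omega)$ for each
$s\le t$.
\item[(ii)] If $F\in\N$, then $\int F\,d\Gamma\in\N$.
\item[(iii)] $\br{X_q,\wt X_q}-q!\,\Gamma^q\in\N$ for every $q\ge1$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-N} }
In (i) and (ii) we may take $F=\Gamma^kR$ with $R$ narrow. Then (i) is Lemma
\ref{lem-av} with $\phi_h(x)=(\Gamma^x_s)^k$, which converges boundedly. For
(ii), integrate by parts:
\begin{equation}
(k+1)\int\Gamma^kR\,d\Gamma=\Gamma^{k+1}R-\int\Gamma^{k+1}\,dR .
\end{equation}
This identity provides a jointly measurable version of the last integral,
which is narrow because $0\le\Gamma\le K$.

For (iii), put $D_q=X_q\wt X_q-q!\,\Gamma^q$. Then $D_0=0\in\N$. Suppose
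that $D_{q-1}\in\N$. By \eqref{2.X} and (ii),
\begin{equation}\label{4.ind}
\br{X_q,\wt X_q}-q!\,\Gamma^q
=q^2\int X_{q-1}\wt X_{q-1}\,d\Gamma-q!\,\Gamma^q
=q^2\int D_{q-1}\,d\Gamma\ \in\N ,
\end{equation}
which is (iii). Moreover,
\begin{equation}
X_q\wt X_q-\br{X_q,\wt X_q}
=q\int\wt X_qX_{q-1}\,dM+q\int X_q\wt X_{q-1}\,d\wt M
\end{equation}
is narrow, by \eqref{2.M} and \eqref{2.mom}. Adding this to \eqref{4.ind}
shows that $D_q\in\N$, and the induction is complete.\qed

\noindent{\bf Proof of Lemma \ref{lem-br} }
The processes $X^x_q$, $X^x_qX^y_q-\br{X^x_q,X^y_q}$ and
$X^x_qB-\br{X^x_q,B}$ are martingales. By \eqref{2.mom} and Fubini's theorem
they remain martingales when integrated over $x,y\in J$. Hence $N^h$ is a
continuous martingale, and its brackets may be computed under the integral
sign.

The bracket $\br{X^x_q,X^y_q}$ is symmetric in $x,y$ and vanishes when
$|x-y|>h$. The substitution $y=x+uh$ therefore gives
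\begin{equation}
\br{N^h}_t=\frac1h\int\!\!\int\br{X^x_q,X^y_q}_t\,dx\,dy
=2\int_0^1\left(\int_J\br{X^x_q,X^{x+uh}_q}_t\,dx\right)du .
\end{equation}
By Lemma \ref{lem-N} (i) and (iii), for each $u$ the inner integral differs
from $q!\int_J(\Gamma^x_t)^q\,dx$ by a term which tends to zero in $L^1$. So
it converges in $L^1$ to $q!\,(1-u)^q\alpha_{q,\tau}$. By \eqref{2.mom} and
the Cauchy--Schwarz inequality, its $L^1$ norm is bounded uniformly in $u$
and $h$. Since $\int_0^1(1-u)^q\,du=1/(q+1)$, dominated convergence in $u$
gives the first limit in \eqref{3.br}.

For the second, note that $d\br{M^x,B}=\sqrt h\,dA^x$ by \eqref{2.M}. Thus
\begin{equation}
\br{N^h,B}_s=q\int_J\left(\int_0^sX^x_{q-1,r}\,dA^x_r\right)dx .
\end{equation}
Take $u=0$, so that $\Gamma=A$. Since $X_{q-1}$ is narrow, the inner
integral belongs to $\N$ by Lemma \ref{lem-N} (ii), and then
$\br{N^h,B}_s\to0$ by Lemma \ref{lem-N} (i).\qed

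\section{Proof of Lemmas \ref{lem-av} and \ref{lem-clt}}\label{sec-lemmas}

\noindent{\bf Proof of Lemma \ref{lem-av} }
By \eqref{2.narrow}, $E(R^x_sR^y_s)=E\int_0^sU^x_rU^y_r\,dr$ is zero when
$|x-y|>2h$, and is bounded by $C$ in any case. Hence for every interval
$I\subset J$,
\begin{equation}
E\left(\int_IR^x_s\,dx\right)^2\le Ch .
\end{equation}
Let $\psi(x)=\sum_{j=1}^n\xi_j1_{I_j}(x)$, with $\xi_j\in L^2(\Omega)$ and
intervals $I_j\subset J$. The Cauchy--Schwarz inequality gives
\begin{equation}
E\left|\int_J\phi_h(x)R^x_s\,dx\right|
\le C\sqrt h\sum_{j=1}^n\|\xi_j\|_2+C\|\phi_h-\psi\|_{L^2(\Omega\times J)} .
\end{equation}
As $h\downarrow0$ the right side tends to
$C\|\phi-\psi\|_{L^2(\Omega\times J)}$, where $\phi=\lim\phi_h$. This can be
made arbitrarily small, because such $\psi$ are dense in
$L^2(\Omega\times J)$.\qed

\noindent{\bf Proof of Lemma \ref{lem-clt} }
We may take $\lambda=1$. Stopping $N^h$ when its bracket reaches
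$\|V\|_\infty+1$ alters it only on an event whose probability tends to zero,
so we may also assume that $\br{N^h}_t\le C$.

For a continuous martingale $N$ with $N_0=0$ and bounded bracket, the
variable $\EE(N)=\exp(iN_t+\frac12\br{N}_t)$ is bounded and has mean one, by
It\^o's formula. Let $G_s=\int_0^sk(r)\,dB_r$, where $k$ is a real
deterministic step function. By hypothesis $\br{N^h,G}_t\to0$ in
probability, and this bracket is uniformly bounded. Therefore
\begin{equation}
E\left(\EE(N^h)\EE(G)\right)
=E\left(\EE(N^h+G)\,e^{-\br{N^h,G}_t}\right)\longrightarrow1=E\left(\EE(G)\right).
\end{equation}
By the uniqueness theorem for Fourier transforms, the variables $\EE(G)$
span a dense subspace of $L^2(\F_t)$. The $\EE(N^h)$ are uniformly bounded
and $\F_t$-measurable, so $E(\xi\,\EE(N^h))\to E(\xi)$ for every
$\xi\in L^2(\F_t)$ and, by conditioning on $\F_t$, for every
$\xi\in L^2(\Omega)$. Taking $\xi=Ye^{-V/2}$ we conclude that
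\begin{align*}
E\left(Ye^{iN^h_t}\right)&=E\left(Ye^{-\br{N^h}_t/2}\,\EE(N^h)\right)\\
&=E\left(Ye^{-V/2}\,\EE(N^h)\right)+o(1)\longrightarrow E\left(Ye^{-V/2}\right).
\end{align*}
\qed

\end{document}
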